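\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Cs}{\mathcal{C}^*_{\exp}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\ct}{ct}

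\title[Integration of exponential*-constructible functions]
{A short proof of stability under integration for
exponential*-constructible functions in $P$-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambille, Cubides Kovacsics and Leenknegt introduced
exponential*-constructible functions on $P$-minimal expansions of $p$-adic
fields. They proved stability under integration over value group variables,
and over field variables for functions in normal form. Full stability was
left conditional on a conjecture.

We give one short argument that proves both of their theorems and makes full
stability unconditional. It uses no cell decomposition in the field variables.
The main step is that a definable sequence of functions from the field to the
value group is constant, term by term, on all cosets of the valuation ring
outside a single set of boundedly many cosets.
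\end{abstract}

\maketitle

\section{Introduction}

A basic question about a class of functions is whether it contains the
parameter integrals of its members. For $p$-adic functions that involve an
additive character, the usual approach is to cut the domain into cells on which
the integral can be computed. In a $P$-minimal structure without definable
Skolem functions, cells need not have definable centers, and this computation
becomes delicate. The purpose of this paper is to show that it can be skipped.

We begin with the classical algebras and what is known about them. Next we
recall the larger algebra of Chambille, Cubides Kovacsics and Leenknegt
\cite{CCL}. The last part of the introduction contains the results and an
outline of the proof.

\subsection{The algebras $\cC$ and $\cC_{\exp}$}

Let $K$ be a finite extension of $\QQ_p$, with valuation
$\ord\colon K\to\ZZ\cup\{\infty\}$, valuation ring $\cO$, maximal ideal $\cM$,
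and a residue field of $q$ elements.

\begin{definition}[Haskell, Macpherson \cite{HM}]
An expansion $(K,\cL)$ of the field $K$ is \emph{$P$-minimal} if in each
elementarily equivalent structure $K'$, every definable subset of $K'$ can be
defined in the language of rings.
\end{definition}

We fix such an expansion and add a sort for $\ZZ$, with the Presburger language
and the map $\ord$. This sort is interpretable in the field. \emph{Definable}
means definable with parameters in the resulting two-sorted structure, and
definable sets may involve both sorts.

On $Y=K^m\times\ZZ^n$ we use the product of the Haar measures giving $\cO$
volume $1$ and of the counting measures. For $X\subseteq S\times Y$ and
$f\colon X\to\CC$, let $\Int(f,Y)$ be the set of $s\in S$ for which
$f(s,\cdot)$ is measurable and integrable on the fiber $X_s$. We also fix an
additive character $\psi\colon K\to\CC^\times$ that is trivial on $\cM$ but not
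on $\cO$. Since $K/\cM$ is a torsion group, $|\psi|=1$.

\begin{definition}
Let $X$ be definable. The $\QQ$-algebra $\cC(X)$ of \emph{constructible
functions} is generated by all $\alpha$ and $q^{\alpha}$ with
$\alpha\colon X\to\ZZ$ definable. Adjoining all $\psi\circ u$ with
$u\colon X\to K$ definable gives the algebra $\cC_{\exp}(X)$ of
\emph{exponential-constructible functions}.
\end{definition}

A class of functions is \emph{base-stable under integration} if it contains
$s\mapsto\int_{X_s}f(s,y)|dy|$ whenever it contains $f$ and $\Int(f,Y)=S$. For
$\cC$, stability goes back to Denef \cite{Denef} in the semi-algebraic case and
to Cluckers \cite{Clu04} in the sub-analytic case. Cubides Kovacsics and
Leenknegt \cite{CL16} extended it to all $P$-minimal structures. For
$\cC_{\exp}$, Cluckers and Loeser \cite{CLo} treated the semi-algebraic and
sub-analytic cases, assuming that the constructible coefficients of $f$ are
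themselves integrable. Cluckers, Gordon and Halupczok \cite{CGH14} removed this
assumption by means of the Jacobian Property.

\subsection{The algebra $\Cs$}

Write $B_r(a)=\{x\in K\mid\ord(x-a)\geqslant r\}$ for $r\in\ZZ$, and let
$\BB_r$ be the set of these balls for fixed $r$. Thus $\BB_0=K/\cO$ and
$\BB_1=K/\cM$, and $\psi(B)$ makes sense for $B\in\BB_1$. The notation
$B\sqsubseteq D$ says that $B$ is maximal among the balls contained in $D$.

Some $P$-minimal structures have no definable Skolem functions \cite{CN}. One
therefore cannot count on choosing points in balls definably, and sums of
$\psi$ over finitely many balls are taken as generators.

\begin{definition}[{\cite[Definitions 1.8 and 1.11]{CCL}}]
Let $k\geqslant1$. A definable set $A\subseteq X\times K$ is a \emph{multi-ball
of order $k$ on $\BB_1$} if each fiber $A_x$ is a union of exactly $k$ balls
from $\BB_1$, all maximal in $A_x$. (Maximality means here that $A_x$ contains
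no ball from $\BB_0$.) For such a set, put
\[
e_A(x)=\sum_{B\sqsubseteq A_x}\psi(B).
\]
The $\QQ$-algebra $\Cs(X)$ of \emph{exponential*-constructible functions} is
generated by $\cC(X)$ and the functions $e_A$.
\end{definition}

This algebra contains $\cC_{\exp}(X)$, and the two agree in the presence of
definable Skolem functions \cite[Remark 1.12]{CCL}.

\subsection{Overview of main results}

We first recall the main results of \cite{CCL}, keeping their letters.

\begin{customthm}{A}\label{thm:A}
If $X\subseteq S\times\ZZ^n$ is definable, $f\in\Cs(X)$ and $\Int(f,\ZZ^n)=S$,
then $s\mapsto\int_{X_s}f(s,\gamma)|d\gamma|$ belongs to $\Cs(S)$.
\end{customthm}

For $X\subseteq S\times K^n$, a function $f\in\Cs(X)$ has an \emph{$n$-normal
form} if, on each piece of some finite definable partition of $X$, it is a
finite sum $\sum_ih_ie_{A^i}$, where the $h_i$ are constructible and integrable
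on every fiber, and the $e_{A^i}$ are measurable on every fiber.

\begin{customthm}{B}\label{thm:B}
If $X\subseteq S\times K^n$ is definable and $f\in\Cs(X)$ has an $n$-normal
form, then $s\mapsto\int_{X_s}f(s,x)|dx|$ belongs to $\Cs(S)$.
\end{customthm}

Conjecture 1.14 of \cite{CCL} predicts that for $n=1$, a normal form exists as
soon as $\Int(f,K)=S$. Theorem~C of that paper derives base-stability of $\Cs$
from the conjecture. We prove the following statement, which has no hypothesis
on the form of $f$ or on its locus of integrability.

\begin{customthm}{D}\label{thm:D}
Let $Y=K^m\times\ZZ^n$, let $X\subseteq S\times Y$ be definable and let
$f\in\Cs(X)$. There is $g\in\Cs(S)$ with
\[
g(s)=\int_{X_s}f(s,y)|dy|\qquad\text{for every }s\in\Int(f,Y).
\]
In particular, the algebras $\Cs$ are base-stable under integration.
\end{customthm}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B} from Theorem
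\ref{thm:D}]
For Theorem~\ref{thm:A}, take $m=0$. In Theorem~\ref{thm:B}, each $|e_{A^i}|$
is bounded by the order of $A^i$. Hence $\Int(f,K^n)=S$ and
Theorem~\ref{thm:D} applies.
\end{proof}

So the conclusion of Theorem~C holds unconditionally, which to our knowledge is
new. We bypass the conjecture and do not prove it.

Here is the plan. We exhaust $X_s$ by bounded sets $X_{s,t}$, $t\in\NN$, on
which the coefficients of $f$ are bounded. Then
\[
\int_{X_{s,t}}f(s,y)|dy|=\sum_{B\in\BB_1}H(s,t,B)\,\psi(B)
\]
with $H$ constructible. The terms cancel on each coset of $\cO$ where
$H(s,t,\cdot)$ is constant. By Proposition~\ref{prop:key}, this leaves a
bounded number of balls $B$, which can be taken independent of $t$. It only
remains to let $t$ tend to infinity in a finite sum.

The proofs in \cite{CCL} rest on the clustered cell decomposition of
\cite{CCL17}, on a refinement of it that controls the trees of centers, on the
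relative $P$-minimality theorem of Darni\`ere and Halupczok
\cite[Theorem 4.1]{DH}, and on the integration theorem of \cite{CL16}. We use
none of these. We quote only Macintyre's theorem and the piecewise linearity of
definable functions in a value group variable, both of which also underlie
\cite{CCL}.

Several ideas are borrowed. Summing the character last, against a constructible
density, comes from the proof of Theorem~B in \cite{CCL}. The counting of
multiplicities in Lemma~\ref{lem:kernel} and the use of a definable
well-ordering come from Lemma~4.2 and Proposition~3.11 of that paper.
Proposition~\ref{prop:key} takes the place of \cite[Theorem 3.5]{CCL}, and is
similar in spirit to the preparation of families in Hensel minimality
\cite{CHR}. Limits of truncated integrals are used for $L^2$ Fourier transforms
in \cite{CGH18}, and divergent terms are discarded according to their growth in
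the proof of \cite[Theorem 4.1.1]{CH}.

Section~\ref{sec:prelim} states the two quoted results.
Sections~\ref{sec:balls} and~\ref{sec:sums} contain lemmas on balls and on
character sums. Constructible functions are treated in Section~\ref{sec:C}, and
Theorem~\ref{thm:D} is proved in Section~\ref{sec:main}.

\section{Preliminaries on definable sets and functions}\label{sec:prelim}

For $y\in K^m\times\ZZ^n$, let $\|y\|$ be the maximum of $0$, of $-\ord y_j$
over the field coordinates, and of $|y_j|$ over the integer coordinates. A set
is \emph{bounded} if $\|\cdot\|$ is bounded on it. We order $\ZZ^d$ by
$\|\cdot\|$ and break ties lexicographically. This is a definable
well-ordering, and \emph{least} always refers to it.

Every $h\in\cC(X)$ has a \emph{presentation} $h=P\circ\alpha$, where
$\alpha\colon X\to\ZZ^d$ is definable and $P(\gamma)$ is a polynomial over
$\QQ$ in the $\gamma_j$ and $q^{\gamma_j}$. Characteristic functions of
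definable sets are constructible, so constructible functions can be glued along
finite definable partitions.

\begin{theorem}[Macintyre \cite{Mac}; Prestel, Roquette \cite{PR}]
\label{thm:mac}
A subset of $K^m$ that is definable in the language of rings is a finite
Boolean combination of sets $\{x\mid R(x)=0\}$ and
$\{x\mid R(x)\text{ is a nonzero $n$-th power}\}$, with
$R\in K[x_1,\dots,x_m]$ and $n\geqslant1$.
\end{theorem}

The second result is a version with parameters of Cluckers' theorem that the
value group carries only its Presburger structure \cite{Clu03}.

\begin{theorem}[{\cite[Proposition 2.4]{CL16}}]\label{thm:linear}
Let $X\subseteq S\times\ZZ$ and $\alpha\colon X\to\ZZ$ be definable. Then $X$
is a finite disjoint union of sets
\[
\{(s,\gamma)\in S'\times\ZZ\mid
\theta_1(s)\mathrel{\square_1}\gamma\mathrel{\square_2}\theta_2(s),\
\gamma\equiv k\bmod n\}
\]
on each of which $\alpha(s,\gamma)=a\frac{\gamma-k}{n}+\delta(s)$. Here
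$S'\subseteq S$ and $\theta_1,\theta_2,\delta\colon S'\to\ZZ$ are definable,
$a,k,n$ are integers with $n\geqslant 1$, and each $\square_i$ is either $<$ or
no condition.
\end{theorem}

\begin{corollary}\label{cor:expansion}
Let $X\subseteq S\times\ZZ$ be definable and $h\in\cC(X)$. There is
$M\geqslant1$ such that for $0\leqslant l<M$, the set
$\{(s,t)\mid(s,l+Mt)\in X\}$ has a finite definable partition with the
following property. The fibers over $S$ of each piece are intervals of $\ZZ$,
possibly empty or infinite, and on the piece we have a finite expansion
\begin{equation}\label{eq:expansion}
h(s,l+Mt)=\sum_{a\in\ZZ,\,j\in\NN}c_{a,j}(s)\,t^jq^{at},
\qquad c_{a,j}\in\cC(S).
\end{equation}
\end{corollary}

\begin{proof}
Take a presentation $h=P\circ\alpha$, apply Theorem~\ref{thm:linear} to each
coordinate of $\alpha$, and intersect the partitions. Let $M$ be a common
multiple of the moduli. After the substitution $\gamma=l+Mt$, each congruence
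is identically true or identically false. So the pieces have intervals as
fibers, and on each of them $\alpha=vt+\delta(s)$, with $v\in\ZZ^d$ and $\delta$
definable. Extend $\delta$ to $S$ by zero and expand $P(vt+\delta(s))$.
\end{proof}

\section{Auxiliary results on balls cut by definable sets}\label{sec:balls}

Say that $D\subseteq K$ \emph{cuts} a ball $B$ if both $B\cap D$ and
$B\setminus D$ are nonempty.

\subsection{A uniform bound}

The first lemma is a standard consequence of Theorem~\ref{thm:mac}. The same
computation appears in \cite[Lemma 2.3]{HM} and \cite[Section 2.1]{HHP}.

\begin{lemma}\label{lem:cut}
For every definable $D\subseteq S\times K$ there is $N$ such that, for all
$s\in S$ and $r\in\ZZ$, the fiber $D_s$ cuts at most $N$ balls from $\BB_r$.
\end{lemma}

\begin{proof}
By $P$-minimality and compactness, there are finitely many ring formulas
$\chi(z,x)$ such that each $D_s$ is defined by one of them for some value of
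the tuple $z$. Apply Theorem~\ref{thm:mac} to these formulas. We obtain $d$ and
$n$, independent of $s$, such that membership of $x$ in $D_s$ depends only on
the classes $R_i(x)\cdot(K^\times)^n$, for some nonzero polynomials
$R_i\in K[x]$ whose degrees add up to at most $d$. By Hensel's lemma, there is
$e\geqslant1$ such that $1+\cM^e$ consists of $n$-th powers.

Let $Z$ be the set of roots of the $R_i$ in an algebraic closure of $K$. Suppose
that $x\in K$ satisfies $\ord(x-c)\leqslant r-e$ for all $c\in Z$. For
$y\in B_r(x)$ we then have
\[
\frac{R_i(y)}{R_i(x)}=\prod_c\Bigl(1+\frac{y-x}{x-c}\Bigr)\in1+\cM^e,
\]
where $c$ runs over the roots of $R_i$ with multiplicity. So $D_s$ does not cut
$B_r(x)$. The balls of $\BB_r$ that are cut therefore lie in the union of the
sets $\{x\in K\mid\ord(x-c)>r-e\}$, $c\in Z$. Each of these sets is contained in
a ball from $\BB_{r-e}$, so $N=dq^e$ works.
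\end{proof}

\begin{corollary}\label{cor:cut}
With $D$ and $N$ as above, each $D_s$ has at most $N$ boundary points, and at
most $qN$ maximal balls of any given radius. Moreover, all definable sets and
all exponential*-constructible functions are Borel.
\end{corollary}

\begin{proof}
Any $N+1$ boundary points would lie in distinct balls of $\BB_r$ for large $r$,
and $D_s$ would cut all of these. If $B_r(a)\sqsubseteq D_s$, then $D_s$ cuts
$B_{r-1}(a)$, which gives the second bound.

For the last claim, use induction on the number of field variables. Let
$D\subseteq T\times K$ be definable, with $T=K^m\times\ZZ^n$. Its fiberwise
interior $D^\circ$ is the union of the sets $\{u\mid B\subseteq D_u\}\times B$
over the countably many balls $B$, so it is Borel. The definable set
$D\setminus D^\circ$ has finite fibers. Its complement is thus its own
fiberwise interior, and is Borel as well. Hence $D$ is Borel. Each generator of
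$\Cs(X)$ is constant on the members of a countable partition of $X$ into
definable sets, so it is Borel too.
\end{proof}

\subsection{Sequences of functions}

The next proposition is the key step. We patch infinitely many level sets into
one definable set, by selecting one of them on each coset of $\cO$.

\begin{proposition}\label{prop:key}
Let $\beta\colon S\times\NN\times K\to\ZZ^d$ be definable. Let $U_s$ be the
union of the balls $B\in\BB_0$ on which $\beta(s,t,\cdot)$ is nonconstant for
at least one $t\in\NN$. Then $U\subseteq S\times K$ is definable, and the
number of these balls is bounded independently of $s$.
\end{proposition}

\begin{proof}
The description of $U$ is first-order. For $b\in U_s$, let
$(\tau(s,b),\eta(s,b))$ be the least pair $(t,\gamma)\in\NN\times\ZZ^d$ such
that $\{x\in K\mid\beta(s,t,x)=\gamma\}$ cuts $b+\cO$. The functions $\tau$ and
$\eta$ are definable, and they depend only on $s$ and $b+\cO$. Put
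\[
D=\{(s,b)\in U\mid\beta(s,\tau(s,b),b)=\eta(s,b)\}.
\]
On each ball $B\in\BB_0$ inside $U_s$, the fiber $D_s$ coincides with a set
that cuts $B$. So $D_s$ cuts all of these balls, and Lemma~\ref{lem:cut} bounds
their number.
\end{proof}

\section{Auxiliary results on character sums}\label{sec:sums}

Call a function $F$ on $X\times K$ \emph{invariant} if $F(x,b)$ depends only on
$x$ and on the ball $B=b+\cM$. We then write $F(x,B)$ for this value. From now
on, a summation index $B$ ranges over $\BB_1$. Since $\psi$ induces a
nontrivial character of the finite group $\cO/\cM$, we have
\begin{equation}\label{eq:cancel}
\sum_{B\subseteq b+\cO}\psi(B)=0\qquad\text{for all }b\in K.
\end{equation}
The following two lemmas let us pass from $\Cs$ to invariant constructible
functions and back.

\begin{lemma}\label{lem:kernel}
For each $f\in\Cs(X)$ there are an invariant $F\in\cC(X\times K)$ and a
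definable $\lambda\colon X\to\NN$ such that, for all $x\in X$,
\[
f(x)=\sum_BF(x,B)\,\psi(B)\qquad\text{and}\qquad
\sum_B|F(x,B)|\leqslant q^{\lambda(x)}.
\]
\end{lemma}

\begin{proof}
The conclusion is preserved under sums, and $e_{X\times\cM}=1$. So assume
$f=he_{A^1}\cdots e_{A^r}$, with $h\in\cC(X)$ and $r\geqslant1$. Let $k$ be the
product of the orders of the $A^j$. Let $\nu(x,B)$ count the tuples
$(B_1,\dots,B_r)$ with $B_j\sqsubseteq A^j_x$ and $B_1+\dots+B_r=B$. This
function is definable, because it is at most $k$ and each condition
$\nu\geqslant i$ is first-order. Expanding the product gives the first formula
with $F=h\nu$, and $\sum_B|F(x,B)|=k|h(x)|$. If $h=P\circ\alpha$ is a
presentation, we can take $\lambda=c(1+\|\alpha\|)$ for a large integer $c$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $U\subseteq S\times K$ be definable, and suppose that each $U_s$ is a union
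of at most $N$ balls from $\BB_1$. If $G\in\cC(S\times K)$ is invariant, then
the function
\[
g(s)=\sum_{B\subseteq U_s}G(s,B)\,\psi(B)
\]
belongs to $\Cs(S)$.
\end{lemma}

\begin{proof}
Suppose first that $G=1$. By \eqref{eq:cancel}, we may delete from $U_s$ all
the balls from $\BB_0$ that it contains. Let $S_k$ be the definable set of
those $s$ for which exactly $k$ balls of $\BB_1$ remain. For each
$k\in\{1,\dots,N\}$ with $S_k\neq\emptyset$, choose $s_k\in S_k$. Put
$A^k_s=U_s$ for $s\in S_k$, and $A^k_s=U_{s_k}$ for all other $s$. Then $A^k$
is a multi-ball of order $k$ on $\BB_1$, and
$g=\sum_k\mathbf 1_{S_k}e_{A^k}$.

In general, take a presentation $G=P\circ\alpha$. Replace $\alpha(s,b)$ by the
least value of $\alpha(s,\cdot)$ on $b+\cM$. This makes $\alpha$ invariant, and
it does not change $P\circ\alpha$ because $G$ is invariant. Now
$\alpha(s,\cdot)$ takes at most $N$ values on $U_s$. Let $\gamma_i(s)$ be the
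$i$-th least of them, and let $U^i_s\subseteq U_s$ be the set where it is taken.
If there is no $i$-th value, put $\gamma_i(s)=0$ and $U^i_s=\emptyset$. These
objects are definable, and
\[
g(s)=\sum_{i=1}^NP(\gamma_i(s))\sum_{B\subseteq U^i_s}\psi(B).
\]
The first case applies to each inner sum.
\end{proof}

\section{Closedness of $\cC$ under limits and bounded integrals}\label{sec:C}

\subsection{Constant terms}

Let $\cE$ be the vector space of sequences $E\colon\NN\to\CC$ that agree, for
large $t$, with a finite sum $\sum c_{a,j}t^jq^{at}$, where $a\in\ZZ$,
$j\in\NN$ and $c_{a,j}\in\CC$. The monomials $t^jq^{at}$ have pairwise
different orders of growth. So $E$ determines the coefficients, and the
\emph{constant term} $\ct(E)=c_{0,0}$ is a linear functional on $\cE$. If $E$
converges, then no unbounded monomial occurs in it, since the fastest one would
dominate the others. All bounded monomials except $1$ tend to zero. Therefore
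\begin{equation}\label{eq:limit}
\lim_{t\to\infty}E(t)=\ct(E)\qquad\text{for every convergent }E\in\cE.
\end{equation}

\begin{lemma}\label{lem:ct}
Let $T$ be definable and $H\in\cC(T\times\NN)$. There are $M\geqslant1$ and
$G\in\cC(T)$ such that for each $u\in T$, the sequence $t\mapsto H(u,Mt)$ lies
in $\cE$ and has constant term $G(u)$.
\end{lemma}

\begin{proof}
Apply Corollary~\ref{cor:expansion} with $l=0$. For each $u$, exactly one piece
has an infinite fiber over $u$, and this fiber contains all large $t$. Sorting
the points $u$ by this piece gives a finite definable partition of $T$. On each
part, let $G$ be the coefficient $c_{0,0}$ in \eqref{eq:expansion}.
\end{proof}

\subsection{Bounded integrals}

The next statement is a special case of the integration theorem of
\cite{CL16}. Counting maximal balls gives a quick direct proof.

\begin{proposition}\label{prop:bounded}
Let $Y=K^m\times\ZZ^n$, let $X\subseteq S\times Y$ be definable and let
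$h\in\cC(X)$. Suppose that for each $s\in S$, both the set $X_s$ and the
function $h(s,\cdot)$ are bounded. Then $s\mapsto\int_{X_s}h(s,y)|dy|$ is
constructible.
\end{proposition}

\begin{proof}
Both boundedness conditions persist when one coordinate is integrated out. By
Fubini's theorem, we can therefore treat one coordinate at a time.

Let $Y=\ZZ$. By Corollary~\ref{cor:expansion}, it suffices to sum $t^jq^{at}$
over $u(s)\leqslant t<v(s)$, where $u\leqslant v$ are definable. The linear map
$R(t)\mapsto q^aR(t+1)-R(t)$ is surjective on $\QQ[t]$. Hence
$t^jq^{at}=E(t+1)-E(t)$ for some $E(t)=R(t)q^{at}$, and the sum equals the
constructible function $E(v(s))-E(u(s))$. This settles the case $Y=\ZZ^n$ for
all $n$.

Let $Y=K$, and take a presentation $h=P\circ\alpha$. Let $\mu(s,\gamma,r)$ be
the number of balls from $\BB_r$ that are maximal in the level set
$\{x\in X_s\mid\alpha(s,x)=\gamma\}$. By Corollary~\ref{cor:cut}, $\mu$ is
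bounded. Each condition $\mu\geqslant i$ is first-order, so $\mu$ is definable.
A level set is bounded and has finite boundary, so up to a finite set it is the
disjoint union of its maximal balls. Thus
\[
\int_{X_s}h(s,x)|dx|=\sum_{(\gamma,r)\in\ZZ^{d+1}}
P(\gamma)\,q^{-r}\mu(s,\gamma,r),
\]
and the series converges absolutely because $h(s,\cdot)$ is integrable. By the
previous case, its partial sum over $\|(\gamma,r)\|\leqslant t$ is a
constructible function of $(s,t)$. The limit is then constructible by
Lemma~\ref{lem:ct} and \eqref{eq:limit}.
\end{proof}

\section{Closedness of $\Cs$ under integration}\label{sec:main}

We can now prove the theorem announced in the introduction.

\begin{customthm}{D}
Let $Y=K^m\times\ZZ^n$, let $X\subseteq S\times Y$ be definable and let
$f\in\Cs(X)$. There is $g\in\Cs(S)$ with
\[
g(s)=\int_{X_s}f(s,y)|dy|\qquad\text{for every }s\in\Int(f,Y).
\]
\end{customthm}

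\begin{proof}
Take $F$ and $\lambda$ from Lemma~\ref{lem:kernel}. For $t\in\NN$, put
\[
X_{s,t}=\{y\in X_s\mid\|y\|\leqslant t\text{ and }\lambda(s,y)\leqslant t\}.
\]
These sets form a definable family. They are bounded, they increase with $t$,
and their union is $X_s$. On $X_{s,t}$ we have
$\sum_B|F(s,y,B)|\leqslant q^t$. By Proposition~\ref{prop:bounded}, the
invariant function
\[
H(s,t,b)=\int_{X_{s,t}}F(s,y,b)|dy|
\]
is constructible on $S\times\NN\times K$. The same bound allows us to exchange
sum and integral, which gives the absolutely convergent expansion
\[
\int_{X_{s,t}}f(s,y)|dy|=\sum_BH(s,t,B)\,\psi(B).
\]

Choose a presentation $H=P\circ\beta$, and let $U$ be the set attached to
$\beta$ by Proposition~\ref{prop:key}. On a ball from $\BB_0$ outside $U_s$,
the function $H(s,t,\cdot)$ is constant for every $t$. By \eqref{eq:cancel},
such a ball contributes zero to the sum. Hence
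\begin{equation}\label{eq:main}
\int_{X_{s,t}}f(s,y)|dy|=\sum_{B\subseteq U_s}H(s,t,B)\,\psi(B).
\end{equation}
The index set on the right does not depend on $t$, and its size is bounded
independently of $s$.

Apply Lemma~\ref{lem:ct} to $H$, with $T=S\times K$. We obtain $M\geqslant1$
and a constructible function $G(s,b)=\ct\bigl(t\mapsto H(s,Mt,b)\bigr)$, which
is invariant because $H$ is. By Lemma~\ref{lem:finite},
\[
g(s)=\sum_{B\subseteq U_s}G(s,B)\,\psi(B)
\]
defines an element of $\Cs(S)$. By \eqref{eq:main} and the linearity of $\ct$,
the sequence $t\mapsto\int_{X_{s,Mt}}f(s,y)|dy|$ lies in $\cE$ and has constant
term $g(s)$. If $s\in\Int(f,Y)$, this sequence tends to
$\int_{X_s}f(s,y)|dy|$ by dominated convergence. By \eqref{eq:limit}, the
integral equals $g(s)$.
\end{proof}

The individual sequences $t\mapsto H(s,Mt,B)$ may diverge. The proof uses only
the convergence of the combination \eqref{eq:main}, and this is why no normal
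form is needed.

\end{document}
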